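\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A resolvent proof of the splitting theorem\\ for non-smooth Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cheeger--Gromoll splitting theorem for Riemannian
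metrics of class $C^k$, $k\ge1$, with non-negative distributional Ricci curvature,
including the $C^{k+1}$-regularity of the isometry. The result is due to Kunzinger,
Ohanyan and Vardabasso. Our proof rests on one energy estimate: the resolvent of the
Laplacian extends a compactly supported $1$-Lipschitz function on $M$ to a
$1$-Lipschitz function on $M\times[0,\infty)$. It needs no Laplacian comparison, no
approximation with curvature control, no geodesic equation and no $L^p$-theory of
elliptic equations.
\end{abstract}

\tableofcontents

\section{Introduction}

The splitting theorem of Cheeger and Gromoll \cite{CG} says that a line in a complete
smooth manifold of non-negative Ricci curvature splits off as an isometric factor. If
the metric is only $C^1$, its Ricci tensor is a distribution, the geodesic equation
need not have unique solutions, and there are no Jacobi fields to work with.
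Kunzinger, Ohanyan and Vardabasso showed that the theorem nevertheless survives, with
an isometry that has one derivative more than the metric.

\begin{Theorem}[Splitting for $C^k$-metrics, {\cite[Thm.\ 1.1]{KOV}}]\label{thm:main}
Let $g$ be a $C^k$-Riemannian metric, $k\ge1$, on a connected smooth manifold $M$.
Assume that
\begin{enumerate}[label=(\roman*)]
\item the Riemannian distance $d$ is complete,
\item $\Ric(X,X)\ge0$ as a distribution for all $X\in C_c^\infty(TM)$,
\item some curve $c:\R\to M$ satisfies $d(c(r),c(s))=|r-s|$ for all $r,s\in\R$.
\end{enumerate}
Then there are a smooth manifold $M'$, a $C^k$-metric $h$ on $M'$ with $\Ric_h\ge0$
distributionally, and an isometric $C^{k+1}$-diffeomorphism
$\Phi:(M'\times\R,h+ds^2)\to(M,g)$.
\end{Theorem}

The proof in \cite{KOV} adapts the classical argument. The metric is replaced by
smooth metrics of almost non-negative Ricci curvature, which requires the commutator
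estimates of Graf \cite{Graf}. Laplacian comparison and the maximum principle then
show that the Busemann function is harmonic. Its gradient is found to be parallel by
means of $W^{2,p}$-estimates, compactness of $C^1$-geodesics, and a Bochner identity in
a Sobolev space of negative order. The Lorentzian $C^1$-theorem of \cite{BGMOS} also
proceeds by approximation and comparison, and Laplacian comparison underlies the
elementary smooth proof of Eschenburg and Heintze \cite{EH} as well. Alternatively, one
can pass to $\mathsf{RCD}$-spaces \cite{KOV,MR} and apply Gigli's splitting theorem
\cite{Gigli}, after which the regularity of the splitting remains to be proved.

We bypass comparison geometry. Let $n=\dim M$, let $f$ be $1$-Lipschitz with compact
support, and for $y>0$ solve the linear equation
\[
u_y-\frac{y^2}{4n}\,\Delta u_y=f .
\]
We show that $(x,y)\mapsto u_y(x)$ is $1$-Lipschitz on the Riemannian product
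$M\times(0,\infty)$, with boundary values $f$. A line in $M$ spans a Euclidean
half-plane in this product, and a $1$-Lipschitz function on a half-plane which equals
$s$ at each boundary point $(s,0)$ equals $s$ at each point $(s,y)$. After a passage to
the limit in $f$, we therefore obtain a solution $u$ whose gradient bound
$|\nabla u|\le1$ is attained along the line. By the strong maximum principle, $\nabla u$
is parallel. Curvature enters only through an integral inequality for first derivatives
of vector fields, so we can work with $g$ itself throughout.

The model for our estimate is the heat flow inequality
$|\nabla P_tf|^2+\frac{2t}{n}(\Delta P_tf)^2\le P_t|\nabla f|^2$ of Bakry and Ledoux
\cite{BL}. Its interpretation as a Lipschitz bound in the variables $(x,\sqrt t)$
appears, in Wasserstein form, in Bakry--Gentil--Ledoux \cite{BGL} and Kuwada
\cite{Kuwada}. Splittings have been derived from equality in heat flow estimates in
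\cite{ABS,Li}, and heat kernels along a line are used to split Ricci flow limits in
\cite{LZ}. What seems to be new here is the resolvent form of the estimate, which needs
neither parabolic theory nor a volume growth bound, together with its use on the
half-plane over the line. The final passage from a parallel gradient to a product is
classical. So is the gain of one derivative for isometries \cite{CH,Taylor}, for which
we include the short argument.

Section \ref{sec:prelim} rewrites the curvature hypothesis and lists the textbook facts
that we quote. Section \ref{sec:rigidity} contains the resolvent estimate (Subsection
\ref{sub:resolvent}) and the proof of Theorem \ref{thm:main} (Subsection
\ref{sub:splitting}). Section \ref{sec:outlook} comments on lower regularity.

\subsection{Notation and conventions}

Metrics are at least $C^1$, so their Christoffel symbols are continuous. Integrals are
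taken over $M$ with respect to the Riemannian density $\Vol$, and a subscript $c$
indicates compact support. For a vector field $X$ we regard $\nabla X$ as the
endomorphism $Y\mapsto\nabla_YX$, so that $\Div X=\tr\nabla X$. For
$u\in W^{2,2}_\loc$, the Hessian $\Hess u=\nabla\nabla u$ is self-adjoint with trace
$\Delta u$. Hence
\begin{equation}\label{eq:trace}
(\Delta u)^2\le n\,|\Hess u|^2 .
\end{equation}
Equations and inequalities involving $\Delta$ are meant weakly, with test functions in
$C^1_c$. The Hilbert space $W^{1,2}(M)$ consists of the $u\in W^{1,2}_\loc$ with
$u,|\nabla u|\in L^2(M)$.

\section{Preliminary material}\label{sec:prelim}

\subsection{Distributional Ricci curvature as a first order condition}

In coordinates, the distributional Ricci tensor is
\begin{equation}\label{eq:ric}
\Ric_{ij}=\partial_l\Gamma^l_{ij}-\partial_i\Gamma^l_{lj}
+\Gamma^l_{lm}\Gamma^m_{ij}-\Gamma^l_{im}\Gamma^m_{lj}.
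\end{equation}
We abbreviate condition (ii) of Theorem \ref{thm:main} by $\Ric\ge0$. For
$X\in W^{1,2}_c(TM)$ put
\[
\cR_g(X):=\int\Big[(\Div X)^2-\tr(\nabla X\circ\nabla X)\Big].
\]
If $g$ and $X$ are smooth, then $\cR_g(X)=\int\Ric(X,X)$. This is Yano's formula
\cite{Yano}, obtained by integrating
$\Div(\nabla_XX-(\Div X)X)=\Ric(X,X)+\tr(\nabla X\circ\nabla X)-(\Div X)^2$.

We shall twice use the following observation.
\begin{equation}\label{eq:squares}
\text{Every $0\le\varphi\in C^1_c(M)$ is a limit in $C^1_c$ of squares $\psi^2$,
$\psi\in C^\infty_c(M)$.}
\end{equation}
Indeed, if $\chi\in C_c^\infty(M)$ equals $1$ on $\supp\varphi$, then
$(\chi\sqrt{\varphi+\varepsilon})^2=\varphi+\varepsilon\chi^2$, and
$\chi\sqrt{\varphi+\varepsilon}\in C^1_c$ can be mollified.

\begin{Lemma}\label{lem:yano}
For a $C^1$-metric, $\Ric\ge0$ holds if and only if $\cR_g\ge0$ on $C_c^\infty(TM)$.
In that case $\cR_g\ge0$ on $W^{1,2}_c(TM)$.
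\end{Lemma}

\begin{proof}
Let $X\in C^\infty_c(TM)$. The pairing $\langle\Ric_g(X,X),\mu\rangle$ with a smooth
density $\mu$ is computed in charts by moving the two outer derivatives in
\eqref{eq:ric} onto $X^iX^j\mu$. The resulting integrals contain at most first
derivatives of $g$ and $\mu$. Thus the pairing extends to $C^1$-densities and is
jointly continuous in $(g,\mu)$ under $C^1_\loc$-convergence. Applying Yano's formula
to any smooth metrics that converge to $g$ in $C^1_\loc$, we get
\[
\langle\Ric_g(X,X),\Vol\rangle=\cR_g(X).
\]
If $\Ric\ge0$, the left side is non-negative, because $\Vol$ is a $C^1_\loc$-limit of
smooth positive densities. Conversely, if $\cR_g\ge0$, then
$\langle\Ric_g(X,X),\psi^2\Vol\rangle=\cR_g(\psi X)\ge0$ for all
$\psi\in C_c^\infty(M)$, and \eqref{eq:squares} gives $\Ric\ge0$. The last assertion
follows by density.
\end{proof}

\subsection{Standard facts}

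The following hold on every connected smooth manifold with a $C^1$-metric, without any
assumption on curvature.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:metric} A function $u\in W^{1,2}_\loc$ has an $L$-Lipschitz
representative if and only if $|\nabla u|\le L$ a.e.\ (by Rademacher's theorem and
mollification in charts). If $d$ is complete, closed balls are compact
\cite[Thm.\ 2.5.28]{BBI}.
\item\label{F:reg} If $u\in W^{1,2}_\loc$ and $\Delta u\in L^2_\loc$, then
$u\in W^{2,2}_\loc$ \cite[Thm.\ 8.8]{GT}.
\item\label{F:max} If $0\le w\in W^{1,2}_\loc$ and $w-\Delta w\ge0$, then either $w=0$
a.e., or every point has a neighborhood on which $w$ has a positive essential infimum.
This is the strong maximum principle \cite[Thm.\ 8.19]{GT}, applied to $-w$ in charts
and combined with connectedness.
\end{enumerate}
We also use that the flow of a $C^k$-vector field is $C^k$ and satisfies the
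variational equation \cite[Ch.\ V]{Hartman}, and that every $C^r$-manifold, $r\ge1$,
has a compatible smooth structure \cite[Ch.\ 2, Thm.\ 2.9]{Hirsch}.

\section{Rigidity via the resolvent}\label{sec:rigidity}

Throughout this section, $(M,g)$ satisfies the hypotheses of Theorem \ref{thm:main}.
The line is not used until Subsection \ref{sub:splitting}.

\subsection{The resolvent estimate}\label{sub:resolvent}

We begin with Bochner's inequality for the resolvent equation. It says that
$(1-t\Delta)|\nabla u|^2\le1-2t|\Hess u|^2$, tested against squares.

\begin{Lemma}\label{lem:bochner}
Let $t>0$, let $f$ be $1$-Lipschitz, and let $u\in W^{1,2}_\loc$ solve
$u-t\Delta u=f$. Then $u\in W^{2,2}_\loc$, and for every bounded $\psi\in W^{1,2}_c(M)$
with $|\nabla u|\,|\nabla\psi|\in L^2$,
\begin{equation}\label{eq:bochner}
\int\psi^2\big(|\nabla u|^2-1+2t|\Hess u|^2\big)
+t\int g\big(\nabla|\nabla u|^2,\nabla\psi^2\big)\le0 .
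\end{equation}
\end{Lemma}

\begin{proof}
We have $\Delta u=(u-f)/t\in W^{1,2}_\loc$, so $u\in W^{2,2}_\loc$ by \ref{F:reg}. By
the product rule, $X:=\psi\nabla u$ and $\psi^2\nabla u$ belong to $W^{1,2}_c(TM)$, and
\begin{align*}
(\Div X)^2&=\Delta u\,\Div(\psi^2\nabla u)+g(\nabla u,\nabla\psi)^2,\\
\tr(\nabla X\circ\nabla X)&=\psi^2|\Hess u|^2
+\tfrac12 g\big(\nabla|\nabla u|^2,\nabla\psi^2\big)+g(\nabla u,\nabla\psi)^2 .
\end{align*}
After one integration by parts, $\cR_g(X)\ge0$ therefore reads
\[
\int\psi^2\big(g(\nabla\Delta u,\nabla u)+|\Hess u|^2\big)
+\frac12\int g\big(\nabla|\nabla u|^2,\nabla\psi^2\big)\le0 .
\]
Multiply by $2t$ and use
$2t\,g(\nabla\Delta u,\nabla u)=2|\nabla u|^2-2g(\nabla f,\nabla u)\ge|\nabla u|^2-1$.
\end{proof}

The next result is the core of the proof. The derivative of the solution in the
parameter solves an equation of the same form, and by \eqref{eq:trace} its source term
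is absorbed by the Hessian term in \eqref{eq:bochner}.

\begin{Proposition}[Resolvent estimate]\label{prop:resolvent}
For every compactly supported $1$-Lipschitz function $f$ there is a $1$-Lipschitz
solution $u$ of $u-\Delta u=f$ such that
\begin{equation}\label{eq:key}
|u(x)-f(z)|^2\le d(x,z)^2+4n\qquad\text{for all }x,z\in M .
\end{equation}
\end{Proposition}

\begin{proof}
For $y>0$ put $t=y^2/(4n)$, so that $dt/dy=\sqrt{t/n}$. The Riesz representation
theorem gives a unique $u=u_y\in W^{1,2}(M)$ with
\[
\int\big[u\varphi+t\,g(\nabla u,\nabla\varphi)\big]=\int f\varphi
\qquad\text{for all }\varphi\in W^{1,2}(M).
\]
The choice $\varphi=u-f$ yields $\int(u-f)^2\le\frac t4\int|\nabla f|^2$, so $u_y\to f$
in $L^2$ as $y\to0$. The bilinear form on the left is represented by an invertible
operator on $W^{1,2}(M)$ that depends polynomially on $y$. Hence $y\mapsto u_y$ is $C^1$
with values in $W^{1,2}(M)$, and $v:=\partial_yu_y$ solves
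\begin{equation}\label{eq:v}
v-t\Delta v=\sqrt{t/n}\;\Delta u .
\end{equation}
Fix $y$ and set
\[
G:=|\nabla u|^2+v^2\in L^1(M),\qquad
Q:=\big(|\Hess u|^2+|\nabla v|^2\big)^{1/2}\in L^2_\loc .
\]
Then $G\in W^{1,1}_\loc$ and $|\nabla G|\le2Q\sqrt G$. We claim that $G\le1$ a.e.

Choose a smooth non-decreasing function $\theta$ which vanishes exactly on
$(-\infty,1]$ and equals $1$ on $[2,\infty)$. Let $\eta:M\to[0,1]$ be Lipschitz with
compact support, and put $\psi:=\eta\,\theta(G)$. Since $\theta'(G)=0$ wherever
$G\ge2$, we have $(1+\sqrt G)|\nabla\psi|\in L^2$. Thus $\psi$ is admissible in Lemma
\ref{lem:bochner}, and $\psi^2v\in W^{1,2}_c(M)$. Test \eqref{eq:v} with $2\psi^2v$.
By \eqref{eq:trace}, $2v\sqrt{t/n}\,\Delta u\le v^2+t|\Hess u|^2$, so
\[
\int\psi^2\big(v^2+2t|\nabla v|^2-t|\Hess u|^2\big)
+t\int g(\nabla v^2,\nabla\psi^2)\le0 .
\]
Adding \eqref{eq:bochner}, we obtain
\begin{equation}\label{eq:G}
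\int\psi^2\big(G-1+tQ^2\big)+t\int g(\nabla G,\nabla\psi^2)\le0 .
\end{equation}
We finish with the cut-off argument familiar from $L^2$-Liouville theorems \cite{Yau}.
As $\theta'\ge0$ and $0\le\theta\le1$,
\[
g(\nabla G,\nabla\psi^2)\ge-2\psi|\nabla G||\nabla\eta|
\ge-4\psi Q\sqrt G\,|\nabla\eta|\ge-\psi^2Q^2-4G|\nabla\eta|^2 .
\]
Hence \eqref{eq:G} gives
\[
\int\eta^2\,\theta(G)^2(G-1)\le4t\int G\,|\nabla\eta|^2 .
\]
Fix $o\in M$ and take $\eta=\min\{1,(2-d(\cdot,o)/R)_+\}$, which has compact support by
\ref{F:metric}. The right side is at most $4tR^{-2}\int G$, which tends to $0$ as
$R\to\infty$. The integrand on the left is non-negative, so $\theta(G)^2(G-1)=0$ a.e.
This proves the claim.

The function $U(x,y):=u_y(x)$ lies in $W^{1,2}_\loc(M\times(0,\infty))$, and $G$ is the
squared norm of its gradient for the metric $g+dy^2$. By \ref{F:metric}, $U$ has a
$1$-Lipschitz representative. Since $y\mapsto u_y$ is continuous in $L^2$, each slice of
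this representative represents the corresponding $u_y$. Thus
\[
|u_y(x)-u_{y'}(z)|^2\le d(x,z)^2+(y-y')^2\qquad(x,z\in M,\ y,y'>0).
\]
In particular $u_{y'}$ converges uniformly as $y'\to0$, and the limit must be $f$. The
function $u_y$ with $y=2\sqrt n$, that is $t=1$, has the required properties.
\end{proof}

\subsection{The splitting theorem for $C^k$-metrics}\label{sub:splitting}

We now bring in the line.

\begin{Proposition}\label{prop:parallel}
There is a Lipschitz function $u\in W^{2,2}_\loc(M)$ with $u(c(s))=s$ for all $s\in\R$,
and with $|\nabla u|=1$ and $\Hess u=0$ almost everywhere.
\end{Proposition}

\begin{proof}
The functions $f_j:=(2j-d(\cdot,c(j)))_+$, $j\in\mathbb N$, are $1$-Lipschitz, have
compact support, and satisfy $f_j(c(r))=j+r$ for $|r|\le j$. Let $u_j$ be the solutions
given by Proposition \ref{prop:resolvent}. By \eqref{eq:key},
$|u_j(c(0))-j|\le2\sqrt n$. By the Arzel\`a--Ascoli theorem, along a subsequence,
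$f_j-j$ and $u_j-j$ converge locally uniformly to $1$-Lipschitz functions $f$ and $u$.
Their gradients are bounded and therefore converge weakly in $L^2_\loc$, so
$u-\Delta u=f$. Moreover, \eqref{eq:key} with $x=c(s)$ and $z=c(r)$ gives in the limit
\[
(u(c(s))-r)^2\le(s-r)^2+4n\qquad\text{for all }r,s\in\R .
\]
With $a:=u(c(s))-s$ this says that $a^2+2a(s-r)\le4n$ for all $r\in\R$. Hence $a=0$,
that is, $u(c(s))=s$.

By Lemma \ref{lem:bochner}, $u\in W^{2,2}_\loc$. As $u$ is $1$-Lipschitz,
$w:=1-|\nabla u|^2$ is non-negative and belongs to $W^{1,2}_\loc$. From
\eqref{eq:bochner} with $t=1$ and \eqref{eq:squares} we get
\begin{equation}\label{eq:w}
w-\Delta w\ge2|\Hess u|^2\ge0 .
\end{equation}
If $w$ had a positive essential infimum near $c(0)$, then $u$ would have Lipschitz
constant less than $1$ on a small ball about $c(0)$. This contradicts $u(c(s))=s$. So
$w=0$ a.e.\ by \ref{F:max}, and \eqref{eq:w} gives $\Hess u=0$.
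\end{proof}

It remains to construct the product and to count derivatives. One elementary bootstrap
serves for both $u$ and $\Phi$.

\begin{Lemma}\label{lem:bootstrap}
Let $F$ be a locally Lipschitz $W^{2,2}_\loc$-map between open subsets of Euclidean
spaces. If $\partial^2F=P(x,F,\partial F)$ a.e.\ for some $P\in C^{k-1}$, then
$F\in C^{k+1}$.
\end{Lemma}

\begin{proof}
The right side is locally bounded, so $\partial F$ is locally Lipschitz. The right side
is then continuous, so $F\in C^2$. If $F\in C^l$ with $2\le l\le k$, the right side is
$C^{l-1}$, so $F\in C^{l+1}$.
\end{proof}

In coordinates, $\Hess u=0$ reads $\partial_i\partial_ju=\Gamma^l_{ij}\partial_lu$.
Hence $u\in C^{k+1}$, and $V:=\nabla u$ is a parallel unit vector field of class $C^k$.
Its flow $\Fl_s$ exists for all times because closed balls are compact. The level set
$M':=u^{-1}(0)$ is a $C^{k+1}$-hypersurface (a point if $n=1$). We give it a compatible
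smooth structure. The inclusion into $M$ is then $C^{k+1}$, so the induced metric $h$ is
$C^k$.

\begin{Proposition}\label{prop:isometry}
The map $\Phi(p,s):=\Fl_s(p)$ is an isometric $C^{k+1}$-diffeomorphism from
$(M'\times\R,\tilde g)$ onto $(M,g)$, where $\tilde g:=h+ds^2$.
\end{Proposition}

\begin{proof}
Since $u(\Fl_s(x))=u(x)+s$, the $C^k$-map $\Phi$ has the $C^k$-inverse
$x\mapsto(\Fl_{-u(x)}(x),u(x))$. For $\xi\in T_pM'$ let $J(s):=d\Fl_s(\xi)$. The
variational equation $\dot J^i=J^j\partial_jV^i$ says that $\nabla_VJ=\nabla_JV=0$.
Hence $|J|=|\xi|$ and $g(J,V)=g(\xi,V)=0$ for all $s$. Consequently
\[
|d\Phi(\xi,a)|^2=|J+aV|^2=|\xi|^2+a^2\qquad(a\in\R),
\]
so $\Phi^*g=\tilde g$.

To gain the last derivative, let $x^i$ be smooth local coordinates on $M$ and put
$\Phi^i:=x^i\circ\Phi$. An isometric $C^1$-diffeomorphism preserves volume, gradients
and $C^1_c$-test functions. Therefore
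$\Delta_{\tilde g}\Phi^i=(\Delta_gx^i)\circ\Phi$ weakly. The right side is continuous,
so $\Phi^i\in W^{2,2}_\loc$ by \ref{F:reg}. We may thus differentiate
$\tilde g_{\alpha\beta}=(g_{ij}\circ\Phi)\,\partial_\alpha\Phi^i\partial_\beta\Phi^j$ by
the product rule. Forming the Christoffel symbols of $\tilde g$ and using that $d\Phi$
is invertible, we obtain the usual transformation law
\begin{equation}\label{eq:christoffel}
\partial_\alpha\partial_\beta\Phi^i
=\tilde\Gamma^\gamma_{\alpha\beta}\,\partial_\gamma\Phi^i
-(\Gamma^i_{jl}\circ\Phi)\,\partial_\alpha\Phi^j\partial_\beta\Phi^l
\qquad\text{a.e.}
\end{equation}
Lemma \ref{lem:bootstrap} gives $\Phi\in C^{k+1}$, and then $\Phi^{-1}\in C^{k+1}$ by the
inverse function theorem.
\end{proof}

Only the curvature of the factor is left.

\begin{Corollary}\label{cor:factor}
The metric $h$ satisfies $\Ric_h\ge0$.
\end{Corollary}

\begin{proof}
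Let $Y\in C_c^\infty(TM')$, choose $\chi\in C_c^\infty(\R)$ with $\int_\R\chi^2=1$, and
put $X:=\chi(s)Y$ on $M'\times\R$. With respect to $TM'\oplus\R$, the endomorphism
$\nabla X$ is block triangular with diagonal blocks $\chi\nabla^hY$ and $0$. Hence
$\cR_h(Y)=\cR_{\tilde g}(X)$. By \eqref{eq:christoffel}, $\Phi$ intertwines the
Levi-Civita connections, so $\cR_{\tilde g}(X)=\cR_g(\Phi_*X)$. This is non-negative by
Lemma \ref{lem:yano}, as $\Phi_*X\in C^1_c(TM)$. The same lemma, applied to $h$, gives
the claim.
\end{proof}

Proposition \ref{prop:isometry} and Corollary \ref{cor:factor} together prove Theorem
\ref{thm:main}.

\section{Conclusion \& outlook}\label{sec:outlook}

We have derived the splitting theorem from the inequality $\cR_g\ge0$ by one energy
estimate for a linear equation. The only results quoted from elliptic theory are
interior $W^{2,2}$-regularity and the strong maximum principle. For smooth $g$, the
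argument proves the classical theorem of Cheeger and Gromoll without Laplacian
comparison. The limit $f$ in Proposition \ref{prop:parallel} is the Busemann function
of $c$, but we only use that it is $1$-Lipschitz and equals $s$ at $c(s)$.

The authors of \cite{KOV} raise the question of lowering the regularity of the metric.
Up to and including Proposition \ref{prop:parallel}, our argument applies to locally
Lipschitz metrics. Indeed, \ref{F:metric}--\ref{F:max} remain valid, and in Lemma
\ref{lem:yano} one replaces $C^1_\loc$-convergence by locally uniform convergence with
locally bounded, a.e.\ convergent first derivatives. This produces a
$C^{1,1}_\loc$-function with parallel unit gradient. The flow argument of Proposition
\ref{prop:isometry} needs additional care in that regularity, and we do not pursue it
here.

\end{document}
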